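\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Cv}{\mathbb C_v}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[The product of the heights is optimal]{Linear forms on commutative algebraic groups: the product of the heights is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general lower bounds for a linear form in $n$ logarithms contain the product of the $n$ heights, while the conjectures of Lang and Waldschmidt predict their sum. We show that over $\Qb$ the product is the true order. Let $W$ be a stable subspace of the Lie algebra of a commutative algebraic group. We determine how close to $W$ the logarithms of a fixed proportion of the conjugates of a point of given height can be. The answer is exact up to constant factors on polynomially small $p$-adic or complex balls, and up to logarithms on a fixed $p$-adic ball. For $p$-adic forms with integer coefficients, the product is attained at a single unramified place whose degree is comparable to that of the field. So it cannot be replaced by the sum in any estimate which depends on the field only through the ratio of its global and local degrees.
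\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha_1,\ldots,\alpha_n$ be non-zero algebraic numbers of logarithmic heights at most $h_1,\ldots,h_n$, where $h_j\geq1$. Let $b_1,\ldots,b_n$ be integers of absolute value at most $B\geq3$. Baker's theory, in the form reached by Baker and W\"ustholz \cite{BW} and Matveev \cite{Ma}, shows that $\Lambda=\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1$ is zero or satisfies
\[
\log|\Lambda|\geq-C\,h_1\cdots h_n\log B,
\]
with $C$ depending on $n$ and on the degree. The $p$-adic counterpart is due to Yu (see \cite{Yu}). Philippon and Waldschmidt \cite{PW}, Hirata-Kohno \cite{HK} and Gaudron \cite{Ga} extended the complex theory to commutative algebraic groups. In the $p$-adic case Fuchs and Pham \cite{FP} obtained, under conditions of semistability and disjointness, the bound
\[
\log|l(u)|_p\geq-C\,b\,h^n(\log b+\log h)^{n+3}\log p .
\]Here $n$ is the dimension of the group, $b$ bounds the height of the linear form $l$, and $h$ bounds the height of the point with logarithm $u$.

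The dependence on the coefficients has recently been sharpened. The method by which OpenAI determined the irrationality exponent of $\pi$ \cite{OA} led Chudnovsky \cite{Ch} to the best possible exponent of $B$ for fixed rational $\alpha_j$. These results keep the numbers $\alpha_j$ fixed. The central question about varying $\alpha_j$ is whether the product of the heights can be replaced by their sum, as Lang and Waldschmidt conjectured (see \cite{La2} and \cite[Conjecture 14.25]{Wa}). Over a fixed number field the box principle only shows that the sum is needed.

In a transcendence proof, Liouville's inequality takes account of the field through the proportion of the conjugates at which the form is small. For instance, the $p$-adic estimate of Bugeaud and Laurent \cite{BL} involves the degree only through its quotient by the residue degree. The natural problem for such methods is therefore to fix this proportion and let the degree vary. The goal of this paper is to solve that problem. We construct algebraic points which attain the product of the heights, and we prove a matching estimate in the other direction. In particular the exponent $n$ in the bound of Fuchs and Pham is exact for this problem.

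We do not prove or refute the conjecture over a fixed number field, since our points have unbounded degree. What follows is that a proof of it must use the degree in an essential way. Nor do we show that the factor $\log B$ is necessary. The proofs of the $abc$ conjecture and of Schanuel's conjecture announced in 2026 (see the account in \cite{Fe}) are not used.

The closest earlier result known to us is due to Amoroso \cite{Am}. He showed that the bound of Mignotte and Waldschmidt \cite{MW} for a single algebraic number close to $1$ is nearly sharp. Our construction draws on several older ideas. Prescribing the position of conjugates by rounding the coefficients of a polynomial goes back to Fekete and Szeg\H{o} \cite{FS}. Approximation of transcendental points by algebraic points of large degree was developed by Roy and Waldschmidt \cite{RW} and Philippon \cite{Ph2}. The size of polynomials on the exponential curve was studied by Coman and Poletsky \cite{CP}. We were also guided by the principle that the absence of small auxiliary functions forces the existence of small points, of which Balla\"y \cite{Ba} proved an Arakelov-theoretic form. Our argument is direct and does not use his theorem.

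Section 2 contains the statements. Section 3 collects what we need on heights, derivatives, multiplicity estimates and B\'ezout's inequality. The proofs are in Section 4. There we use the multiplicity estimate to find many points of the analytic subgroup at which polynomials of small degree interpolate well. We write down a system of equations vanishing near these points and round its coefficients. B\'ezout's inequality then shows that the solutions have small height.

\section{New results}

Let $K$ be a number field and $v$ a finite or complex place of $K$. Let $\Cv$ be $\mathbb C_p$ or $\mathbb C$ accordingly, with its usual absolute value, and regard $K\subset\Qb\subset\Cv$. Let
\[
G=G_1\times\cdots\times G_k,\qquad n_i=\dim G_i\geq1,\qquad n=n_1+\cdots+n_k,
\]
be a product of connected commutative algebraic groups over $K$, each embedded in a projective space. We write $\gamma_i$ for the components of $\gamma\in G(\Qb)$ and $h$ for the absolute logarithmic Weil height.

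Let $W\subset\Lie G$ be a $K$-subspace of dimension $m\geq1$ and codimension $t\geq1$. Fix a $K$-basis $\partial_1,\ldots,\partial_n$ of $\Lie G$ whose first $m$ vectors span $W$. For $u\in\Cv^n=\Lie G\otimes\Cv$ put
\[
\|u\|=\max_j|u_j|,\qquad d(u,W)=\max_{j>m}|u_j|.
\]
For $t=1$ the number $d(u,W)$ is the absolute value of a linear form in logarithms. We call a point of $G(\Cv)$ \emph{$(g,V)$-close} if it equals $\exp u$ with
\[
\|u\|\leq e^{-g},\qquad 0<d(u,W)\leq e^{-V}.
\]
Conjugates are always taken over $K$ unless we say otherwise.

The pair $(G,W)$ is \emph{stable} if
\[
\frac{\dim W-\dim(W\cap\Lie G')}{\dim G-\dim G'}>\frac mn
\]
for every connected algebraic subgroup $G'$ over $\Qb$ other than $0$ and $G$. For $t=1$ this says that $W$ contains no non-zero $\Lie G'$, and it is equivalent to the semistability assumed in \cite{FP}.

In the next two theorems we assume that $(G,W)$ is stable, and that $t=1$ or $k=1$. Given real numbers $h_1,\ldots,h_k,g\geq1$, we put
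\[
H=h_1^{n_1}\cdots h_k^{n_k},\qquad \Omega=\Big(\frac H{g^{m}}\Big)^{1/t}.
\]

\begin{theorem}\label{exist}
There are positive constants $c_0,c_1$ with the following property. Suppose that $g\geq\log H$ and $h_i\geq c_1g$ for all $i$. Then there is $\gamma\in G(\Qb)$ with
\[
h(\gamma_i)\leq h_i\quad(1\leq i\leq k),\qquad [K(\gamma):K]\leq c_1(\Omega/g)^m,
\]
such that a proportion at least $c_0$ of the conjugates of $\gamma$ are $(g,c_0\Omega)$-close.
\end{theorem}

\begin{theorem}\label{measure}
There is a constant $\kappa$, and for each $\mu>0$ a constant $c_2$, with the following property. Suppose that $h_i\geq g\geq c_2$ for all $i$, and that $g\geq\log H$ if $v$ is complex. If $\gamma\in G(\Qb)$ satisfies $h(\gamma_i)\leq h_i$ for all $i$, and a proportion at least $\mu$ of its conjugates are $(g,V)$-close, then
\[
V\leq c_2\Big(1+\frac{\log H}g\Big)^{\kappa}\,\Omega .
\]
\end{theorem}

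The constants depend only on $K$, $v$, the embedded group, $W$ and the basis. Thus for $g\geq\log H$ the largest possible $V$ has exactly the order $\Omega$. Theorem \ref{exist} is the main result. Theorem \ref{measure} is proved by the classical method. We include the proof because we need constants independent of the degree and no logarithmic loss.

Here are three stable pairs.
\begin{enumerate}
\item Take $G=\mathbb G_m^n$ and the form $\beta_1z_1+\cdots+\beta_nz_n$, with algebraic $\beta_j$ linearly independent over $\Q$. Then $\Omega=h_1\cdots h_n/g^{n-1}$. This is the shape of \cite[Theorem 9.1]{Wa} with $E=e^g$, including the power of $\log E$.
\item Take a simple abelian variety and any $W$. Then $\Omega=h^{n/t}/g^{m/t}$.
\item Let $S$ be semi-abelian of dimension $n'$, with $(S,\ker l)$ stable. Take $G=\mathbb G_a\times S$ and the form $z_0-l(z)$. With heights $b$ and $h$ on the two factors, $\Omega=bh^{n'}/g^{n'}$.
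\end{enumerate}

For a single $p$-adic linear form on a fixed ball, no hypothesis of stability or disjointness is needed to find the exponent.

\begin{corollary}\label{cor}
Let $v$ be finite, let $G$ be any connected commutative algebraic group over $K$, and let $W$ be a hyperplane. Let $G_0$ be the largest connected algebraic subgroup with $\Lie G_0\subset W$, and suppose that $\nu=\dim G/G_0\geq2$. Fix $\mu>0$ small enough and then $g$ large enough. Let $V(h)$ be the supremum of the $V$ for which some point of height at most $h$ has a proportion at least $\mu$ of $(g,V)$-close conjugates. Then, for some $\kappa$ and all large $h$,
\[
h^\nu(\log h)^{1-\nu}\ll V(h)\ll h^\nu(\log h)^{\kappa}.
\]
\end{corollary}

Forms with integer coefficients are not stable, and we treat them separately. In the $p$-adic case we obtain a single place and lose no logarithm.

\begin{theorem}\label{torus}
Let $n\geq2$ and write $H=h_1\cdots h_n$.

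{\rm 1.} For every prime $p$ there is $c=c(n,p)>0$ with the following property. If all $h_j\geq1/c$, then there are a number field $K'$, an unramified place $v'$ above $p$ with
\[
[K'_{v'}:\Q_p]\geq c\,[K':\Q],
\]
elements $\alpha_j\in K'$ with $h(\alpha_j)\leq h_j$ and $|\alpha_j-1|_{v'}\leq1/p$, and non-zero integers $b_j$ with $|b_j|\leq H$, such that
\[
0<|\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1|_{v'}\leq\exp(-c\,h_1\cdots h_n).
\]
Here the absolute value is normalized by $|p|_{v'}=1/p$.

{\rm 2.} There is $c=c(n)>0$ with the following property. If all $h_j\geq c^{-1}\max\{1,\log H\}$, then there are algebraic numbers $\alpha_j$ with $h(\alpha_j)\leq h_j$ and non-zero integers $b_j$ with $|b_j|\leq H$ such that
\[
\max_j|\alpha_j-1|\leq\frac1H,\qquad
0<\Big|\sum_jb_j\log\alpha_j\Big|\leq\exp\Big(-\frac{c\,h_1\cdots h_n}{(\log H)^{n-1}}\Big)
\]
in a proportion at least $c$ of the complex embeddings of $\Q(\alpha_1,\ldots,\alpha_n)$. The logarithms are the principal ones.
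\end{theorem}

Consequently there is no inequality
\[
\log|\Lambda|_{v'}\geq-C(h_1+\cdots+h_n+\log B)^{\kappa}
\]
with $\kappa<n$ and with $C$ depending only on $n$, $p$ and a bound for the ratio $[K':\Q]/[K'_{v'}:\Q_p]$. This holds even for principal units at unramified places.

The condition that the conjugates lie near the origin matters. A root of $\alpha^B=1+p^N$ makes $\alpha^B-1$ small at every place above $p$, but for odd $p$ only one of the $B$ roots satisfies $|\alpha-1|_p\leq1/p$.

\section{Background and preliminaries}

The letter $C$ denotes positive constants which depend only on the fixed data and may change from line to line. They never depend on the parameters $A$ and $N_0$ chosen in Section 4. For a vector $D=(D_1,\ldots,D_n)$ of positive integers, $\PP(D)$ is the space of polynomials of degree less than $D_j$ in each variable $x_j$. Its dimension is
\[
\Delta=D_1\cdots D_n .
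\]

\subsection{Heights}

The \emph{house} of an algebraic number is the largest complex absolute value of its conjugates over $\Q$. The \emph{length} $\ell(P)$ of a polynomial is the sum of the houses of its coefficients. We use four standard facts.

\emph{Siegel's lemma} \cite[Chapter I]{La1}. Consider $M$ homogeneous linear equations in $M'>M$ unknowns, with coefficients in $\OK$ of house at most $Y\geq1$. They have a non-zero solution in $\OK$ of house at most $C(CM'Y)^{M/(M'-M)}$.

\emph{Liouville's inequality.} Let $\theta\neq0$ lie in a finite extension of $K$. Suppose that $|\sigma\theta|\leq e^{-Y}$ for a proportion at least $\mu$ of the $K$-embeddings $\sigma$ of that extension in $\Cv$. Then $\mu Y\leq[K:\Q]\,h(\theta)$.

\emph{Roots.} The heights of the roots of a non-zero $a\in\OK[X]$, counted with multiplicity, have sum at most $\log\ell(a)$.

\emph{Morphisms.} A morphism $\phi$ of quasi-projective varieties satisfies $h(\phi(x))\leq C(h(x)+1)$. Applying this to the group law and doubling repeatedly, we get
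\begin{equation}\label{mult}
h(q\gamma_i)\leq Cq^C(h(\gamma_i)+1)\qquad(q\geq1).
\end{equation}

\subsection{Coordinates and the exponential map}

A linear change of projective coordinates alters heights by a bounded amount. We may therefore assume that the origin of each $G_i$ is $(1:0:\cdots:0)$, and that $(X_0:\cdots:X_{n_i})$ defines a finite morphism from the closure of $G_i$ to $\mathbb P^{n_i}$ which is \'etale at the origin. The quotients $X_1/X_0,\ldots,X_{n_i}/X_0$, taken for all the factors, give functions $x=(x_1,\ldots,x_n)$. Let $i(j)$ be the index of the factor to which $x_j$ belongs. On the open set where every $X_0$ is non-zero, the fibres of $x$ have at most $C$ points, and
\begin{equation}\label{proj}
h(\gamma_i)\leq\sum_{i(j)=i}h(x_j(\gamma))+C.
\end{equation}
We call $D$ \emph{adapted} if $D_j$ depends only on $i(j)$.

Choose an affine neighbourhood $\UU$ of the origin inside this open set. Choose generators $f_1,f_2,\ldots$ of its coordinate ring which vanish at the origin and include all the affine coordinates. Each $\partial_jf_l$ is a polynomial in the generators. Let $d_0$ be a common denominator of these polynomials. One application of $d_0\partial_j$ raises the degree by at most $C$, and multiplies the length by at most $C$ times the degree. So if $f^a$ is a monomial of total degree $|a|$ and $s\in\mathbb N^m$, then
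\begin{equation}\label{der}
d_0^{|s|}(\partial^sf^a)(0)\in\OK\quad\text{has house at most }\big(C(|a|+|s|+1)\big)^{|s|}.
\end{equation}
Here $\partial^s=\partial_1^{s_1}\cdots\partial_m^{s_m}$. A function vanishes \emph{to order $T$ along $W$} at a point if its derivatives $\partial^s$ with $|s|<T$ vanish there.

Write $x(z)$ for $x(\exp z)$. These are power series over $K$, and under $\exp$ the operator $\partial_j$ becomes $\partial/\partial z_j$. By the inverse function theorem there is $r_0>0$ such that, on the ball $\|z\|\leq r_0$ of $\Cv^n$, the exponential is analytic and injective with values in $\UU$, and
\begin{equation}\label{lip}
\|x(z)\|\leq1,\qquad C^{-1}\|z-z'\|\leq\|x(z)-x(z')\|\leq C\|z-z'\|.
\end{equation}
The image of this ball under $x$ contains a ball around $0$.

\begin{lemma}\label{first}
Let $D$ be adapted, let $P\in\PP(D)$ have coefficients in $\OK$, and let $\gamma\in\UU(\Qb)$. Suppose that $P$ vanishes to order $|s|$ along $W$ at $\gamma$. Then
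\[
h(\partial^sP(\gamma))\leq\log\ell(P)+C|s|\log\Big(|s|+\sum_jD_j\Big)+C\sum_jD_j\big(h(\gamma_{i(j)})+1\big).
\]
\end{lemma}

\begin{proof}
The addition on $G_i$ is represented by finitely many tuples of bihomogeneous polynomials over $\OK$. Choose one, $(\Theta_{i,0},\Theta_{i,1},\ldots)$, which is valid at $(\gamma_i,0)$. Substitute the affine coordinates $y$ of $\gamma$ for the first argument and those of a variable point for the second. Then $\Theta_{i,0}(y,0)\neq0$, because $\gamma\in\UU$.

Translate $P$ by $\gamma$ and multiply it by $\Theta=\prod_j\Theta_{i(j),0}^{D_j}$. The result is a polynomial $P^*(y,f)$ over $\OK$. It has length at most $\ell(P)\exp(C\sum D_j)$ and total degree at most $C\sum D_j$ in $f$. Its degree in the coordinates of $\gamma_{i(j)}$ is at most $CD_j$. By Leibniz' rule and the vanishing hypothesis,
\[
\Theta(y,0)\,\partial^sP(\gamma)=(\partial^sP^*)(y,0).
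\]
The assertion now follows from \eqref{der}.
\end{proof}

\subsection{Multiplicity estimates}

We use Philippon's theorem \cite[Th\'eor\`eme 2.1]{Ph1}. Let $\Sigma\subset G(\Cv)$ be finite with $0\in\Sigma$. Suppose that a polynomial of multidegree $d=(d_1,\ldots,d_k)$, with $d_i\geq1$, does not vanish on $G$, but vanishes to order $nT+1$ along $W$ at every sum of $n$ elements of $\Sigma$. Then there is a connected algebraic subgroup $G'\neq G$ such that
\begin{equation}\label{phil}
\binom{T+w}w\operatorname{card}\big((\Sigma+G')/G'\big)\,\mathcal H(G';d)\leq C\prod_id_i^{n_i},
\end{equation}
where $w=\dim W-\dim(W\cap\Lie G')$. Here $\mathcal H(G';d)$ is $(\dim G')!$ times the leading form of the multigraded Hilbert polynomial. It is a non-empty sum of monomials $\prod d_i^{e_i}$ with $e_i\leq n_i$ and $\sum e_i=\dim G'$.

The stability inequality also holds for subgroups over $\Cv$. Indeed, such a subgroup can be spread out and specialized to one over $\Qb$ with the same dimension and the same $w$.

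\begin{lemma}\label{zero}
Assume that $(G,W)$ is stable and that $t=1$ or $k=1$. There is a constant $C_0\geq1$ with the following property. Let $D$ be adapted, let $0<\epsilon\leq1$, and let $S\geq0$ and $T$ be integers with
\[
T^m\geq\epsilon\Delta,\qquad T\geq C_0\epsilon^{-n}\max_jD_j .
\]
Suppose that the points $q\gamma$, $0\leq q\leq nS$, are distinct and lie in $\UU$. If a non-zero $P\in\PP(D)$ vanishes to order $nT+1$ along $W$ at all of them, then $(S+1)T^m\leq C_0\Delta$.
\end{lemma}

\begin{proof}
The functions $x_j$ are algebraically independent on $G$. Homogenize $P$ with $d_{i(j)}=n_{i(j)}D_j$ and apply \eqref{phil} to $\Sigma=\{0,\gamma,\ldots,S\gamma\}$. If $G'=0$ we get the assertion.

Otherwise put $a=n-\dim G'$. Then \eqref{phil} gives $T^w\leq C(\max D_j)^a$. If $t=1$, stability gives $w=a$, so that $T\leq C\max D_j$. If $k=1$, stability gives $wn\geq ma+1$. Hence
\[
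T^{ma+1}\leq C\Delta^a\leq C\epsilon^{-a}T^{ma},
\]
and $T\leq C\epsilon^{-n}$. Both conclusions are excluded when $C_0$ is large.
\end{proof}

\subsection{An arithmetic B\'ezout inequality}

Sharper forms of the next lemma are known \cite{DKS,MS}. We give a short proof by Perron's method of elimination.

\begin{lemma}\label{bezout}
Let $F_1,\ldots,F_n\in\OK[x]$ have degree at most $D_j$ in $x_j$ and length at most $e^U$, where $U\geq\log(2\Delta)$. Let $Z\subset\Qb^n$ be the set of their common zeros at which the Jacobian matrix is invertible. Then
\[
\operatorname{card}Z\leq C\Delta,\qquad\sum_{\alpha\in Z}h(\alpha_j)\leq CU\Delta/D_j\quad(1\leq j\leq n),
\]
with $C$ depending only on $K$ and $n$.
\end{lemma}

\begin{proof}
Fix $j$ and put $J=2^{n^2+1}(n+1)^n\Delta/D_j$. Introduce $n^2$ variables $s=(s_{il})$ and put $\Phi_i=F_i+\sum_ls_{il}x_l$. We look for a non-zero polynomial $R(X,y_1,\ldots,y_n,s)$, of degree less than $JD_j$ in $X$ and less than $J$ in every other variable, such that
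\[
R(x_j,\Phi_1,\ldots,\Phi_n,s)=0.
\]
There are $J^{1+n+n^2}D_j$ unknowns. The left side has degree less than $(n+1)JD_l$ in $x_l$ and less than $2J$ in $s_{il}$. So there are at most half as many equations as unknowns. Their coefficients have house at most $(e^U+n)^{nJ}$. Siegel's lemma gives $R$ over $\OK$ with $\log\ell(R)\leq CJU$.

For $\alpha\in Z$ the system $\Phi=y$ has a formal solution $x^\alpha\in\Qb[[y,s]]^n$ with constant term $\alpha$. The linear part of $x_j^\alpha$ is
\[
\sum_i\omega_i\Big(y_i-\sum_ls_{il}\alpha_l\Big),
\]
where $(\omega_i)\neq0$ is the $j$-th row of the inverse Jacobian matrix at $\alpha$. This linear form determines $\alpha$. Thus the series $x_j^\alpha$ are distinct roots of $R$ in the domain $\Qb[[y,s]]$, and $\prod_\alpha(X-x_j^\alpha)$ divides $R$.

Compare the terms of lowest degree in $(y,s)$. We find that $\prod_\alpha(X-\alpha_j)$ divides a non-zero polynomial $a(X)\in\OK[X]$ which is the coefficient in $R$ of some monomial in $(y,s)$. Since $\deg a<JD_j$ and $\log\ell(a)\leq CJU$, both inequalities follow.
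\end{proof}

\subsection{Some $p$-adic analysis}

\begin{lemma}\label{padic}
Let $\Psi=\sum c_s\zeta^s$ be a non-zero power series over $\mathbb C_p$ in finitely many variables, with $|c_s|\leq p^{-2|s|}$. Put $b=\max|c_s|$. Then $|\Psi(\zeta)|\geq b^2$ at some point with coordinates in $\Z_p$.
\end{lemma}

\begin{proof}
Let $N\geq1$ be the least integer with $p^{-N}<b$, and let $\Psi_N$ be the part of $\Psi$ of total degree less than $N$. It has a coefficient of absolute value $b$. Write $\Psi_N=\sum_{|q|<N}a_q\binom\zeta q$. The $a_q$ are integer combinations of values of $\Psi_N$ at integer points. The $c_s$ with $|s|<N$ are integer combinations of the $a_q/q!$, and $|q!|\geq p^{1-N}$. Hence $|\Psi_N|\geq bp^{1-N}\geq b^2$ at some integer point. There we also have $|\Psi-\Psi_N|\leq p^{-2N}<b^2$.
\end{proof}

\section{Proofs}

\subsection{Interpolation sets}

Let $\Xi$ be a finite set of points of the closed unit polydisc of $\overline{K_v}^{\,n}$, stable under the Galois group of $K_v$. We call $\Xi$ a \emph{$(D,U)$-interpolation set} if there are polynomials $L_\xi\in\PP(D)$, $\xi\in\Xi$, such that:
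\begin{itemize}
\item $L_\xi(\xi)=1$, and $L_\xi(\eta)=0$ for the other points $\eta$ of $\Xi$;
\item the coefficients of $L_\xi$ lie in $K_v(\xi)$ and have absolute value at most $e^U$;
\item $L_{\sigma\xi}=\sigma L_\xi$ for every $K_v$-automorphism $\sigma$.
\end{itemize}
Such a set has at most $\Delta$ elements. The next lemma finds one among Fekete points.

\begin{lemma}\label{fekete}
Let $U\geq\log(2\Delta)$ and let $\mathcal L$ be a compact subset of the unit polydisc of $K_v^n$. Suppose that there are $\xi_1,\ldots,\xi_\Delta\in\mathcal L$ with
\[
|\det(\xi_r^a)|\geq e^{-\Delta U},
\]
where $x^a$ runs over the monomials of $\PP(D)$. Then $\mathcal L$ contains a $(D,3U)$-interpolation set with more than $\Delta/2$ elements.
\end{lemma}

\begin{proof}
Let $M_q$ be the largest absolute value of a determinant formed with $q$ points of $\mathcal L$ and $q$ of the monomials, and put $M_0=1$. Then $0<M_q\leq q!$ for $q\leq\Delta$. Therefore
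\[
M_\Delta/M_{\lfloor\Delta/2\rfloor}\geq e^{-3\Delta U/2}.
\]
The left side is a product of at least $\Delta/2$ quotients $M_q/M_{q-1}$ with $q>\Delta/2$. One of these is at least $e^{-3U}$. Take points and monomials which realize this $M_q$. By Cramer's rule, the Lagrange polynomials in the span of those monomials have coefficients of absolute value at most $M_{q-1}/M_q$.
\end{proof}

\subsection{From interpolation to approximation}

\begin{proposition}\label{approx}
There is a constant $c_3\geq1$, depending only on $K,v,n$, with the following property. Let $U\geq\log(2\Delta)$ and $V\geq c_3U$. Let $\Xi$ be a $(D,U)$-interpolation set with at least $2^{-n^2}\Delta$ elements. For each $\xi\in\Xi$ let $\xi'\in K_v(\xi)^n$ satisfy $\|\xi'-\xi\|\leq e^{-V}$, and suppose that $\xi\mapsto\xi'$ commutes with the Galois action. Call a point \emph{good} if it lies in one of the balls
\[
\mathcal B_\xi=\{x\in K_v(\xi)^n:\|x-\xi'\|\leq e^{-3V/2}\}.
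\]
Then there is a good point $\alpha\in\Qb^n$ with
\[
[K(\alpha):K]\leq c_3\Delta,\qquad h(\alpha_j)\leq c_3V/D_j\quad(1\leq j\leq n),
\]
such that a proportion at least $1/c_3$ of its conjugates are good.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $K,v,n$. Consider the vector of polynomials of Hermite--Fej\'er type
\[
\widetilde F(x)=\sum_{\eta\in\Xi}(x-\eta')\,L_\eta(x)^2 .
\]
Its coefficients lie in $K_v$ and are at most $e^{CU}$ in absolute value. Its degree in $x_j$ is less than $2D_j$. We have $\Delta\leq e^U$, and $V/U$ is large. So within distance $2e^{-V}$ of $\Xi$, the polynomials in this proof and their divided derivatives of order at most two are bounded by $e^{CU}$.

It follows that, on $\mathcal B_\xi$, the value $L_\eta(x)$ differs from $L_\eta(\xi)\in\{0,1\}$ by at most $e^{CU-V}$. At $x=\xi'$ the term $\eta=\xi$ of $\widetilde F$ vanishes. Every other term, and its derivative, contains a small factor $L_\eta^2$ or $L_\eta$ respectively. Hence
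\begin{equation}\label{newton}
\|\widetilde F(\xi')\|\leq e^{CU-2V},\qquad\|d\widetilde F(x)-I\|\leq e^{CU-V}\quad(x\in\mathcal B_\xi).
\end{equation}

We now round the coefficients. There are a positive integer $Q$ and a vector $F$ of polynomials over $\OK$, with the same degree bounds and of length at most $e^{CV}$, such that the coefficients of $F/Q-\widetilde F$ are at most $e^{-2V}$ in absolute value. For finite $v$, take for $Q$ a power of $p$ at most $e^{CU}$ which makes $\widetilde F$ integral. Then use the surjection from $\OK$ to $\mathcal O_v/p^N$ with $p^N\leq e^{CV}$. For complex $v$, take $Q$ of size $Ce^{2V}$ and round to a lattice $\Z+\Z\theta\subset\OK$ with $\theta$ not real.

The inequalities \eqref{newton} remain true for $F/Q$. By Taylor's formula,
\[
x\longmapsto x-F(x)/Q
\]
has Lipschitz constant at most $e^{CU-V}$ on $\mathcal B_\xi$, and it moves the centre by at most $e^{CU-2V}$. For large $c_3$ it is therefore a contraction of $\mathcal B_\xi$. Its fixed point $\alpha_\xi$ is a zero of $F$ with invertible Jacobian matrix. In particular $\alpha_\xi$ is algebraic. The points $\alpha_\xi$ are distinct, as one sees by evaluating the polynomials $L_\eta$.

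Let $Z$ be the set of Lemma \ref{bezout} for $F$. It is stable under conjugation over $K$ and contains at least $2^{-n^2}\Delta$ good points. Moreover
\[
\operatorname{card}Z\leq C\Delta,\qquad\sum_{\alpha\in Z}h(\alpha_j)\leq CV\Delta/D_j .
\]
For large $c_3$, fewer than a third of the good points of $Z$ have $h(\alpha_j)>c_3V/D_j$ for some $j$. At most $\operatorname{card}Z/c_3$ of them, again fewer than a third, lie in orbits whose proportion of good points is less than $1/c_3$. Any remaining good point has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

If $h_i\geq\rho g$ for all $i$, where $\rho\geq1$, then the assumption that $t=1$ or $k=1$ gives
\begin{equation}\label{size}
H/g^n\geq\rho^m(h_i/g)^t\qquad(1\leq i\leq k).
\end{equation}

\emph{Choice of parameters.} Let $A$ be a large constant, and let $c_1$ be large in terms of $A$. Then $H$ and $g$ are large as well. Put
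\[
T=\big\lfloor A^{-2n}(H/g^n)^{1/t}\big\rfloor,\qquad D_j=\big\lceil ATg/h_{i(j)}\big\rceil .
\]
By \eqref{size} with $\rho=c_1$ we have $T\geq h_i/g$ for all $i$. So $D_j\leq2ATg/h_{i(j)}$, and
\[
\Delta\leq(2A)^nT^m\,\frac{T^tg^n}{H}\leq(2/A)^nT^m<T^m/C_0,\qquad D_j\leq2AT/c_1\leq T/C_0 .
\]
Note also that $\log T\leq\log H\leq g$.

\emph{A large determinant.} Apply Lemma \ref{zero} with $S=0$ and $\epsilon=1$. It shows that no non-zero element of $\PP(D)$ vanishes to order $nT+1$ along $W$ at the origin. Hence there are $s_1,\ldots,s_\Delta\in\mathbb N^m$ with $|s_r|\leq nT$ and
\[
\theta=\det\big((\partial^{s_r}x^a)(0)/s_r!\big)\neq0 .
\]
By \eqref{der} the height of $\theta\in K$ is at most $C\Delta T\log T$. So $|\theta|\geq e^{-C\Delta Tg}$.

Choose $\pi\in\Q$ with $e^{-g}/C\leq|\pi|\leq e^{-g}/4$. Let $\mathcal O$ be $\Z_p$ if $v$ is finite, and the closed unit disc if $v$ is complex. Put
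\[
\mathcal L=\{x(\pi\zeta,0):\zeta\in\mathcal O^m\},\qquad
\Psi(\zeta_1,\ldots,\zeta_\Delta)=\det\big(x(\pi\zeta_r,0)^a\big).
\]
The coefficient of $\prod_r\zeta_r^{s_r}$ in $\Psi$ is $\theta\pi^{\sum|s_r|}$. Its absolute value is at least $e^{-C\Delta Tg}$. We claim that
\[
\max_{\mathcal O^{m\Delta}}|\Psi|\geq e^{-C\Delta Tg}.
\]
For complex $v$ this is Cauchy's inequality. For finite $v$ it follows from Lemma \ref{padic}. The hypothesis of that lemma holds by Cauchy's inequality, since $\|x(z)\|\leq1$ for $\|z\|\leq r_0$ and $|\pi|\leq r_0/p^2$.

By Lemma \ref{fekete}, the set $\mathcal L$ contains a $(D,U)$-interpolation set $\Xi$ with more than $\Delta/2$ elements, where $U=CTg\geq\max\{Tg,\log(2\Delta)\}$.

\emph{The algebraic point.} Put $V=c_3U$. By \eqref{lip} we can choose $\delta\in\Q$, with $e^{-V}/C\leq|\delta|\leq e^{-V}/2$, such that the map
\[
\xi=x(z)\longmapsto\xi'=x\big(z+(0,\ldots,0,\delta)\big)
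\]
moves the points of $\Xi$ by at most $e^{-V}$. Apply Proposition \ref{approx}. By \eqref{lip}, every good point has the form $x(u)$ with
\[
\|u-z-(0,\ldots,0,\delta)\|\leq Ce^{-3V/2}<|\delta|/2
\]
for some $z\in W\otimes K_v$ with $\|z\|\leq|\pi|$. Thus $\exp u$ is $(g,V)$-close.

Let $\alpha$ be the point given by the proposition, and take the inverse image of its orbit under $x$. This is a set of algebraic points of $G$, stable under conjugation and at most $C$ times as large as the orbit. It contains a $(g,V)$-close point above each good conjugate of $\alpha$. So it contains an orbit in which the close points have proportion at least $1/C$.

Let $\gamma$ lie in that orbit. Its degree is at most $C\Delta\leq C(\Omega/g)^m$. By \eqref{proj},
\[
h(\gamma_i)\leq C\max_{i(j)=i}V/D_j+C\leq Ch_i/A+C\leq h_i
\]
when $A$ and $c_1$ are large. Finally $V\geq Tg\geq\frac12A^{-2n}\Omega$. This proves Theorem \ref{exist}. \qed

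\subsection{Proof of Theorem \ref{measure}}

\emph{Choice of parameters.} Let $\kappa_0$ be a large constant. Let $N_0$ be large in terms of $\kappa_0$ and $\mu$, and let $c_2$ be large in terms of $N_0$. Put
\begin{gather*}
\lambda=1+\frac{\log H}g,\qquad N=\lceil N_0\lambda\rceil,\qquad S=N^{m+2},\qquad\eta=N^{-\kappa_0},\\
X=2^nN\eta^{-n}H/g^n,\qquad T=\lceil X^{1/t}/N\rceil,\qquad T_0=NT,\\
D_j=\lfloor\eta gT_0/h_{i(j)}\rfloor .
\end{gather*}
Then $X\leq T_0^t\leq2^tX$, and $D_j\geq1$ by \eqref{size} with $\rho=1$. Consequently
\begin{equation}\label{par}
NT_0^m\leq\Delta\leq4^nNT_0^m,\qquad\max_jD_j\leq\eta T_0 .
\end{equation}
Since $H\geq c_2^n$ is large, we have $T_0\leq H^2$. Therefore
\begin{equation}\label{small}
T\log T_0\leq2gT_0/N_0 .
\end{equation}
With $\kappa=(n\kappa_0+1)/t$ we have $gT_0\leq c_2\lambda^\kappa\Omega$. It suffices to derive a contradiction from $V\geq gT_0$.

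\emph{The auxiliary function.} Vanishing to order $T_0$ along $W$ at the origin imposes at most $T_0^m\leq\Delta/N$ conditions on $\PP(D)$. By \eqref{der} and Siegel's lemma, there is a non-zero $P\in\PP(D)$ over $\OK$ which satisfies them and has
\[
\log\ell(P)\leq CT\log T_0 .
\]

\emph{Extrapolation.} Let $\exp u$ be a close conjugate of $\gamma$, and let $0\leq q\leq nS$. Then
\[
\|qu\|\leq\tfrac12r_0e^{-g/2}.
\]
For finite $v$ this follows from $|q|\leq1$. For complex $v$ it holds because $\lambda\leq2$, so that $S$ is bounded in terms of $N_0$. In particular the points $q\gamma$ lie in $\UU$. They are distinct because $u\neq0$.

Let $|s|\leq nT$. By Cauchy's inequality, the function $\partial^sP(x(z))$ and its first derivatives are bounded by $e^{CT\log T_0}$ on $\|z\|\leq r_0/2$. Its restriction to $W$ vanishes at $0$ to order $T_0-nT\geq T_0/2$. Apply the Schwarz lemma at the projection of $qu$ to $W$, and then move to $qu$. With \eqref{small} this gives
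\begin{equation}\label{upper}
\begin{split}
|\partial^sP(x(qu))|&\leq e^{CT\log T_0}\big(e^{-gT_0/4}+nSe^{-V}\big)\\
&\leq\exp\big(-(\tfrac14-C/N_0)gT_0\big).
\end{split}
\end{equation}

\emph{A lower bound.} Suppose that $\theta=\partial^sP(q\gamma)\neq0$ for some such $q$ and $s$, and take $|s|$ minimal for this $q$. Lemma \ref{first} and \eqref{mult} give
\[
h(\theta)\leq CT\log T_0+CS^C\eta gT_0\leq CgT_0/N_0,
\]
provided that $\kappa_0$ is large enough to ensure $S^C\eta\leq1/N$. The bound \eqref{upper} holds for a proportion at least $\mu$ of the $K$-embeddings of $K(\gamma)$. Liouville's inequality yields
\[
\mu(\tfrac14-C/N_0)\leq C/N_0,
\]
which is false for large $N_0$. So $P$ vanishes to order $nT+1$ along $W$ at $q\gamma$ for $0\leq q\leq nS$.

\emph{The multiplicity estimate.} Put $\epsilon=4^{-n}N^{-m-1}$. By \eqref{par} we have $T^m\geq\epsilon\Delta$ and $\max D_j\leq\eta NT$. So the hypotheses of Lemma \ref{zero} hold when $\kappa_0\geq n^2+2$ and $N_0$ is large. The lemma gives
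\[
N^{m+2}<S+1\leq C_0\Delta/T^m\leq4^nC_0N^{m+1},
\]
a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}

The group $G_0$ is unique and hence defined over $K$. Let $\phi:G\to G/G_0$ be the quotient map. The image $W'$ of $W$ is a stable hyperplane, by the maximality of $G_0$. The distances $d(u,W)$ and $d(\phi_*u,W')$ agree up to a constant factor.

The map $\phi$ multiplies large heights by at most $C$. It sends $(g,V)$-close points to $(g-C,V-C)$-close points, and it maps orbits to orbits with fibres of equal size. Theorem \ref{measure} for $G/G_0$ gives the upper bound.

For the lower bound, choose a locally closed $K$-subvariety $Y\subset G$ through $0$ on which $\phi$ is \'etale. After shrinking, $Y$ is open in the variety obtained by adjoining a root of a monic polynomial to the coordinate ring of an affine open subset of $G/G_0$. Thus $\phi|_Y$ has at most $C$ points in each fibre, and $h(y)\leq C(h(\phi(y))+1)$ on $Y$.

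Apply Theorem \ref{exist} to $G/G_0$ with height bound $h/C$ and with $\nu\log h$ in place of $g$. By the inverse function theorem, each close conjugate of the resulting point has a lift to $Y$ which is $(g,V)$-close with $V\gg h^\nu(\log h)^{1-\nu}$. As in the proof of Theorem \ref{exist}, one orbit in the inverse image has a proportion at least $1/C$ of such points. \qed

\subsection{Proof of Theorem \ref{torus}}

Here $m=n-1$, and constants depend only on $n$ and $p$. An explicit computation replaces the multiplicity estimate. Let $E_1,\ldots,E_n$ be powers of a prime $p$, and put
\[
T=E_1\cdots E_n,\qquad D_j=T/E_j,\qquad\beta_i=E_{i+1}\cdots E_n\quad(1\leq i\leq m).
\]
Then $\Delta=T^m$. We shall take $(b_1,\ldots,b_n)=(-\beta_1,\ldots,-\beta_m,1)$.

\begin{lemma}\label{digits}
Let $Q_1,\ldots,Q_m\in\Z_p[y]$ be monic of degree $T$ and congruent to $y^T$ modulo $p$. The substitution
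\[
x_i=1+y_i\quad(i\leq m),\qquad x_n=\prod_{i\leq m}(1+y_i)^{\beta_i}
\]
induces an isomorphism $\iota$ from the module of polynomials in $\PP(D)$ with coefficients in $\Z_p$ onto $\Z_p[y_1,\ldots,y_m]/(Q_1(y_1),\ldots,Q_m(y_m))$.
\end{lemma}

\begin{proof}
Both modules are free of rank $T^m$, so we may reduce modulo $p$. Since $T$ is a power of $p$, the target becomes the group algebra of $(\Z/T)^m$, with generators $1+y_i$. The monomial $x^a$ maps to the group element $(a_i+\beta_ia_n)_{i\leq m}$. We show that this element determines $a$.

As $a_n<E_1\cdots E_m$, we can write $a_n=\sum_{l\leq m}e_lE_1\cdots E_{l-1}$ with $0\leq e_l<E_l$. Then
\[
a_i+\beta_ia_n\equiv a_i+e_iD_i+\beta_i\sum_{l<i}e_lE_1\cdots E_{l-1}\pmod T .
\]
The number $a_i+e_iD_i$ lies in $[0,T)$ and determines $a_i$ and $e_i$. So these are recovered by induction on $i$.
\end{proof}

\emph{Proof of the first statement.} We take $K=\Q$ and $v=p$. Let $A$ be a large constant, and choose the powers $E_j$ with $h_j/(pA)<E_j\leq h_j/A$. For small $c$ the number $T$ is large. By Bertrand's postulate there are distinct primes $T_i\in(2^{-i}T,2^{1-i}T]$ for $i\leq m$.

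Let $\zeta_i$ be a root of unity of order prime to $p$ and of degree $T_i$ over $\Q_p$. Let $q_i$ be the minimal polynomial of $p\zeta_i$ over $\Q_p$, and put $Q_i=y^{T-T_i}q_i$. Consider the tuples $\theta=(\theta_1,\ldots,\theta_m)$ with $q_i(\theta_i)=0$. There are $T_1\cdots T_m\geq2^{-n^2}\Delta$ of them. Each generates the unramified extension of $\Q_p$ of degree $T_1\cdots T_m$. Put
\begin{gather*}
\xi_\theta=\Big(1+\theta_1,\ldots,1+\theta_m,\prod_i(1+\theta_i)^{\beta_i}\Big),\\
L_{\xi_\theta}=\iota^{-1}\Big(\prod_i\frac{q_i(y_i)}{(y_i-\theta_i)\,q_i'(\theta_i)}\Big),
\end{gather*}
where $\iota$ is extended linearly to $\Q_p(\theta)$. We have $|q_i'(\theta_i)|=p^{1-T_i}$. Hence the points $\xi_\theta$ form a $(D,U)$-interpolation set with $U=2nT\log p$.

Put $N=\lceil2nc_3T\rceil$ and $V=N\log p$. Obtain $\xi'$ from $\xi$ by multiplying the last coordinate by $1+p^N$. Let $\alpha$ be the good point given by Proposition \ref{approx}, and let $\theta$ be the corresponding tuple. All coordinates of $\xi_\theta'$ are units, and $\|\alpha-\xi_\theta'\|<p^{-N}$. Therefore
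\[
|\alpha_j-1|\leq1/p,\qquad\Big|\alpha_n\prod_i\alpha_i^{-\beta_i}-1\Big|=p^{-N}.
\]
Moreover $\alpha\in\Q_p(\theta)^n$ and $(\alpha_i-1)/p\equiv\theta_i/p$ modulo $p$ for $i\leq m$. So $\Q_p(\alpha)=\Q_p(\theta)$.

Let $K'=\Q(\alpha)$, with the place $v'$ given by its embedding in $\mathbb C_p$. This place is unramified of degree at least $2^{-n^2}\Delta$, while $[K':\Q]\leq c_3\Delta$. Finally, for large $A$,
\[
h(\alpha_j)\leq c_3V/D_j\leq CE_j\leq h_j,\qquad N\geq T\geq H/(pA)^n,
\]
and $|b_j|\leq T\leq H$. \qed

This argument uses the $\beta_i$ only through their residues modulo $T$. The same conclusion, apart from the bound $|b_j|\leq H$, therefore holds with arbitrarily large coefficients.

\medskip

\emph{Proof of the second statement.} We take $K=\Q(\sqrt{-1})$ with its complex place, and put $g=\log H$. Choose powers $E_j$ of $2$ with $h_j/(2Ag)<E_j\leq h_j/(Ag)$. We work in the coordinates $y_j=x_j-1$. The monomials in $y$ and those in $x$ are two bases of $\PP(D)$ related by a unipotent matrix. Let
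\[
\mathcal L=\Big\{\Big(y_1,\ldots,y_m,\prod_i(1+y_i)^{\beta_i}-1\Big):|y_i|\leq H^{-3}\Big\}.
\]
Since $\beta_i\leq H$ and $H$ is large, $\mathcal L$ lies in the polydisc of radius $1/(2H)$.

The determinant of Lemma \ref{fekete} on $\mathcal L^\Delta$ is a polynomial in $\Delta$ blocks of $m$ variables. Let $s_1,\ldots,s_\Delta$ enumerate $\{0,\ldots,T-1\}^m$. The coefficient of the monomial with exponent $s_r$ in the $r$-th block is an odd integer, by Lemma \ref{digits} with $p=2$ and $Q_i=y^T$. By Cauchy's inequality the determinant takes a value of size at least $H^{-3mT\Delta}$. So $\mathcal L$ contains a $(D,9nTg)$-interpolation set with more than $\Delta/2$ elements.

Put $V=9nc_3Tg$ and $\delta=e^{-V}/4$. Obtain $\xi'$ from $\xi$ by multiplying $x_n$ by $e^\delta$. At every good point we have $|x_j-1|\leq1/H$ and
\[
\Big|\log x_n-\sum_i\beta_i\log x_i-\delta\Big|\leq CHe^{-3V/2}<\delta/2 .
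\]
Let $(\alpha_1-1,\ldots,\alpha_n-1)$ be the point given by Proposition \ref{approx}. Its good conjugates account for a proportion at least $1/(2c_3)$ of the complex embeddings of $\Q(\alpha)$. For large $A$ we have
\[
h(\alpha_j)\leq CE_jg+\log2\leq h_j,\qquad V\geq Tg\geq(2A)^{-n}H/g^{n-1}.
\]
This completes the proof of Theorem \ref{torus}. \qed

\end{document}
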